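# Smoothability of Gorenstein local algebras with $\dim_k(\mathfrak M^2/\mathfrak M^3)\le 5$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a local, Artinian, Gorenstein algebra over an algebraically closed field $k$ of characteristic $0$, with Hilbert function $(1,n,h,\dots)$. We prove that $A$ is smoothable if $h\le5$, and also if $n+h\le12$ and $(n,h)\ne(6,6)$. Nothing is assumed about the degree, the socle degree or the other values of the Hilbert function, and both bounds are sharp. The proof rests on a restriction on the Rees valuations of a Gorenstein scheme which is not a limit of reducible schemes.

## 1. Introduction and notation

Let $\mathcal Hilb_d^G(\mathbb P^N_k)$ be the open locus of Gorenstein schemes in the Hilbert scheme of $d$ points. It is irreducible exactly when all its points are smoothable. It is therefore a basic problem to decide which local, Artinian, Gorenstein algebras $(A,\mathfrak M)$ are smoothable. Put
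$$n:=\dim_k(\mathfrak M/\mathfrak M^2),\qquad h:=\dim_k(\mathfrak M^2/\mathfrak M^3).$$

Smoothability is classical for $n\le3$. For larger $n$, progress has followed the invariant $h$. The algebras with $h=1$ and $h=2$ are described in [Sa] and [E–V]. Casnati and Notari proved irreducibility for $d\le10$ in [C–N1] and [C–N2], treating the values $h\le4$ one at a time. Jelisiejew smoothed the algebras with Hilbert function $(1,5,5,1)$ in [Je1]. By contrast, a general algebra with Hilbert function $(1,6,6,1)$ is not smoothable ([I–K], Lemma 6.21).

The closest earlier work is [C–J–N]. It proves irreducibility for $d\le13$, answering Question 4.5 of [C–N2]. It also proves that $A$ is smoothable, in any degree, when $h\le5$ and $\dim_k(\mathfrak M^3/\mathfrak M^4)\le2$. The second hypothesis bounds all later values of the Hilbert function by $2$, whereas $h=3$ already allows them to be arbitrarily large. We remove this hypothesis, and we go beyond $h=5$ in embedding dimensions four and five.

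**Main Theorem.** *Let $A$ be a local, Artinian, Gorenstein $k$-algebra with Hilbert function $(1,n,h,\dots)$. Then $\operatorname{spec}(A)$ is smoothable in each of the following cases:*

1. *$h\le5$;*
2. *$n+h\le12$ and $(n,h)\ne(6,6)$.*

*Both bounds are sharp: there are non-smoothable such algebras with $(n,h)=(6,6)$ and with $(n,h)=(4,9)$.*

**Corollary.** *For all $d$ and $N$, the open subset of $\mathcal Hilb^G_d(\mathbb P^N_k)$ where every local ring satisfies $\dim_k(\mathfrak M/\mathfrak M^3)\le11$ is irreducible of dimension $dN$. For $N\le5$ the same holds with $12$ in place of $11$.*

If $h\ge2$, then $\dim_kA\ge n+h+2$. So we also recover from the Main Theorem that $(1,6,6,1)$ is the only Hilbert function of a non-smoothable Gorenstein local algebra of degree at most $14$, as shown in [C–J–N].

The algebras in the Main Theorem depend on arbitrarily many moduli, so we classify the integral closures of their ideals instead. In Section 2 we reduce to $n\le5$. In Section 3 we bound, for every $n$, the log discrepancies of the Rees valuations of a Gorenstein scheme which is not a limit of reducible schemes. In Section 4 this settles $n\le4$, and leaves three series of monomial ideals as possible integral closures for $n=5$. These are excluded in Section 5. Section 6 contains the examples with $(n,h)=(4,9)$.

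### Notation

The field $k$ is algebraically closed of characteristic $0$. We write $S$ for a polynomial ring in $n$ variables, $\mathfrak m$ for the ideal of the origin, and $\ell(\mathfrak a):=\dim_k(S/\mathfrak a)$. When the variables have positive weights, $S_i$ and $S_{\ge i}$ are spanned by the monomials of weight $i$ and of weight at least $i$.

A finite scheme is *smoothable* if it is a flat limit of reduced schemes, and *cleavable* if it is a flat limit of reducible schemes. Both conditions are closed in the Hilbert scheme and independent of the embedding.

Valuations are divisorial, with value group $\mathbb Z$. If $v=\operatorname{ord}_E$ for a divisor $E$ on a smooth birational model $Y$ of a smooth variety $U$, its log discrepancy is $a(v):=1+\operatorname{ord}_E(K_{Y/U})$.

The integral closure of an $\mathfrak m$-primary ideal $I$ is denoted by $\bar I$. It is defined by the inequalities $v(g)\ge v(I)$, where $v$ runs over the Rees valuations of $I$, i.e. the exceptional divisors of its normalized blow-up (see [S–H]). We write $\mathcal J$ for multiplier ideals and $\operatorname{lct}$ for the log canonical threshold (see [La]).

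## 2. Reduction to embedding dimension at most five

For a linear map $F\colon S\to k$, put $\operatorname{Ann}F:=\{g\mid F(gS)=0\}$ and $\operatorname{rk}F:=\ell(\operatorname{Ann}F)$. Thus $\operatorname{rk}F$ is the rank of the bilinear form $F(gg')$, and it is subadditive. All our functionals have finite rank. The Artinian Gorenstein quotients of $S$ are exactly the rings $S/\operatorname{Ann}F$; we call the spectrum of this ring the *scheme of $F$*.

**Lemma 2.1.** *Let $F_t\colon S\to k[[t]]$ be linear. Assume that $\operatorname{rk}F_0=d$ and that $F_t$ has rank at most $d$ over $k((t))$. Then the scheme of $F_0$ is the flat limit of the scheme of $F_t$.*

*Proof.* Choose $b_1,\dots,b_d\in S$ giving a basis modulo $\operatorname{Ann}F_0$. Their Gram matrix for $F_t$ is invertible over $k[[t]]$. Hence they give a basis modulo $\operatorname{Ann}F_t$, in which every element of $S$ has coordinates in $k[[t]]$. Their $k[[t]]$-span is the required flat algebra. ∎

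For an ideal $\mathfrak k$ of finite colength, let $r(F,\mathfrak k)$ be the rank of the form $F(gg')$ on $\mathfrak k$. It depends only on the restriction of $F$ to $\mathfrak k^2$. The next lemma is the usual isotropic reduction (compare [H–J–N–Y]).

**Lemma 2.2.** *Let $I=\operatorname{Ann}F$. Then $\operatorname{rk}F\le r(F,\mathfrak k)+2\ell(\mathfrak k)$, with equality if and only if $I:\mathfrak k\subseteq\mathfrak k$.*

*Proof.* If $I\subseteq\mathfrak k$, the orthogonal of $\mathfrak k/I$ in $S/I$ is $(I:\mathfrak k)/I$, of dimension $\ell(\mathfrak k)$, and the statement follows. Otherwise apply this to $\mathfrak k+I$, which has the same $r$ and smaller colength. ∎

**Proposition 2.3.** *Assume $h\le5$ and $n\ge6$. Then $A$ is a flat limit of $A'\times k$, where $A'$ is local Gorenstein with Hilbert function $(1,n-1,h,\dots)$.*

*Proof.* We first show that $0:\mathfrak M^2\not\subseteq\mathfrak M^2$. Take general $y,z\in\mathfrak M$ and put $h':=\dim_k\mathfrak M^2/(y\mathfrak M+\mathfrak M^3)$. Green's restriction theorem ([B–H], Theorem 4.2.12), applied twice, gives $h'\le2$ and $\mathfrak M^2=(y,z)\mathfrak M$.

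Suppose $h'=0$. Then $0:y$ has dimension $n$ and annihilates $\mathfrak M^2=y\mathfrak M$. It meets $\mathfrak M^2$ in the kernel of the surjection $y\colon\mathfrak M^2\to\mathfrak M^3$, which has dimension $h<n$. This proves the claim in this case.

Suppose $h'>0$. Then $z^2\notin y\mathfrak M+\mathfrak M^3$, so $y^2,yz,z^2$ span a subspace of $\mathfrak M^2/\mathfrak M^3$ of dimension $\sigma\ge1+\min(2,h-h')$. Hence $h-\sigma\le2$. The ideal $\mathfrak p:=(y,z)$ satisfies $\mathfrak p\supseteq\mathfrak M^2$ and $\mathfrak p^2\supseteq\mathfrak M^3$, so
$$e:=\dim_k\mathfrak p/\mathfrak p^2=2+h-\sigma\le4<n-1=\dim_kA/\mathfrak p=:r .$$
By Gorenstein duality and the vanishing of the Euler characteristic, the Koszul homology $H_1:=H_1(y,z;A)$ has dimension $2r$. Consider the natural maps
$$(0:\mathfrak p)^{\oplus2}\longrightarrow H_1\longrightarrow(A/\mathfrak p)^{\oplus2}.$$
The first has kernel isomorphic to $(0:\mathfrak p^2)/(0:\mathfrak p)$, and the second has cokernel $\mathfrak p/\mathfrak p^2$. Both therefore have rank $2r-e$, and the composite has rank at least $2r-2e>0$. So $0:\mathfrak p\not\subseteq\mathfrak p$, which proves the claim.

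If every element of $0:\mathfrak M^2$ had square zero, this ideal would lie in its own annihilator $\mathfrak M^2$. So there is $x\in0:\mathfrak M^2$ such that $s:=x^2$ generates the socle. Then $A':=k\oplus(0:x)$ has the same socle as $A$, and its Hilbert function is $(1,n-1,h,\dots)$.

We conclude with the familiar deformation of [C–N2] and [C–J–N]. The algebra $A'[t,x]/(x\mathfrak M_{A'},\,x^2-tx-s)$ is free over $k[t]$. Its fibre is $A$ at $t=0$ and $A'\times k$ elsewhere. ∎

## 3. Schemes which are not cleavable

In this section $n\ge2$, the ideal $I=\operatorname{Ann}F$ is $\mathfrak m$-primary, and $X=\operatorname{spec}(S/I)$ has degree $d\ge2$. **We assume that $X$ is not cleavable.**

Our first construction extends to arbitrary arcs the idea of moving a point along a line, which underlies the ray families of [C–J–N]. Let $\gamma\colon S\to k[[\tau]]$ be a non-constant arc through the origin, and put $\nu:=\operatorname{ord}\gamma(I)$. Let $e_\alpha(g)$ be the coefficient of $\tau^\alpha$ in $\gamma(g)$. For $\alpha<\nu$ this functional vanishes on $I$, so $e_\alpha=F(a_\alpha\,\cdot)$ for some $a_\alpha\in S/I$.

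**Proposition 3.1.** *We have $F(a_\alpha a_\beta)=0$ for all $\alpha,\beta<\nu$. Equivalently, $\mathfrak k_\gamma:=\gamma^{-1}(\tau^\nu)$ satisfies $I:\mathfrak k_\gamma\subseteq\mathfrak k_\gamma$.*

*Proof.* After truncation we may assume that $\gamma$ is polynomial. Suppose that the matrix $G_{\alpha\beta}:=F(a_\alpha a_\beta)$ is non-zero. Take $\lambda$ minimal such that $G_{\mu\lambda}\ne0$ for some $\mu\le\lambda$, and then take $\mu$ minimal. Put $c:=G_{\mu\lambda}$ and $N:=\lambda+\mu+1$.

On $R:=k((t))[\tau]/(\tau^N(\tau-t))$ consider the non-degenerate functional
$$\rho(u):=\frac tc\sum\operatorname{Res}\frac{u\,d\tau}{\tau^N(\tau-t)},$$
with residues taken at $0$ and $t$. Put
$$F_t:=F+\rho\circ\gamma=F+\frac1c\sum_{i\ge0}t^{i+1}e_{N+i}.$$
The form of $F_t$ is pulled back from the orthogonal sum $V:=\big((S/I)\otimes k((t))\big)\oplus R$, which has dimension $d+N+1$.

For $\alpha\le\lambda$, put $b_\alpha:=(c/t)\tau^{N-1-\alpha}(\tau-t)$. Then $\rho(b_\alpha\gamma(g))=e_\alpha(g)$. Hence the independent vectors $u_\alpha:=(a_\alpha,-b_\alpha)$ span a subspace $U$ orthogonal to the image of $S$. Their products are
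$$\langle u_\alpha,u_\beta\rangle=G_{\alpha\beta}+\frac ct\,\delta_{\alpha+\beta,N}-c\,\delta_{\alpha+\beta,N-1}.$$
These vanish for $\alpha\le\mu$ and $\beta\le\lambda$, by the choice of $\lambda,\mu,c$. Therefore
$$\operatorname{rk}F_t\le\dim V-\dim U-\dim(U\cap U^\perp)\le d+N+1-(\lambda+1)-(\mu+1)=d .$$

Now $F_t$ is the sum of a functional supported at the origin and a non-zero multiple of evaluation at $\gamma(t)\ne0$. So its scheme has an isolated reduced point. By Lemma 2.1, $X$ is cleavable, a contradiction. ∎

The second construction moves $X$ inside a curve, in the manner of the double links of [K–M].

**Proposition 3.2.** *Let $C\supseteq X$ be the germ at the origin of a reduced complete intersection curve. Then $F$ vanishes on the conductor $\mathfrak c$ of $\mathcal O_C$.*

*Proof.* Let $\omega$ generate the dualizing module of $C$. There is a rational function $f$ on $C$ with $F(g)=\operatorname{Res}(gf\omega)$, the residues being summed over the branches. Since $F$ vanishes on $I$, duality gives $fI\subseteq\mathcal O_C$. If $f$ is integral over $\mathcal O_C$, then $\mathfrak cf\omega$ consists of regular forms on the normalization, and we are done.

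To prove integrality, put
$$F_t(g):=\sum_{i\ge0}(-t)^i\operatorname{Res}(gf^{i+1}\omega).$$
This functional kills the ideal $(1+tf)I\,\mathcal O_C[[t]]$ of $\mathcal O_C[[t]]$. The quotient by that ideal reduces to $S/I$ modulo $t$, so it is generated by $d$ elements over $k[[t]]$. By Lemma 2.1, $X$ is the limit of the scheme $X_t\subseteq C$ of $F_t$.

Thus $X_t$ is supported at one geometric point. This point is the origin: otherwise $X_t$ would lie on the smooth locus of $C$, and would be cleavable. So $F_t$ kills $\mathfrak m^d$, which means $\mathfrak m^df^{i+1}\subseteq\mathcal O_C$ for all $i$. Hence $f$ is integral. ∎

**Theorem 3.3.** *If $X$ is not cleavable, then $\mathcal J(I^{n-1})\subseteq I$, and every Rees valuation $v$ of $I$ satisfies*
$$a(v)\le(n-3)\,v(I)+1 .$$

*Proof.* Let $\pi\colon Y\to\mathbb A^n$ be a log resolution of $I$ which is an isomorphism away from the origin. Write $I\mathcal O_Y=\mathcal O_Y(-D)$ and $K:=K_{Y/\mathbb A^n}$. We work near the origin.

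Let $C$ be defined by $n-1$ general combinations of generators of $I$. The corresponding sections of $\mathcal O_Y(-D)$ define a smooth curve $\widetilde C$, by Bertini's theorem. It meets the exceptional divisor transversally at smooth points, and it meets every component corresponding to a Rees valuation. So $C$ is reduced, with normalization $\widetilde C$. Adjunction gives the standard description of the conductor (compare [Li]):
$$\mathfrak c=H^0\big(\widetilde C,\mathcal O_{\widetilde C}(K-(n-1)D)\big).\tag{3.4}$$

By local vanishing ([La], Theorem 9.4.1), the sheaves $\mathcal O_Y(K-iD)$ with $i\ge0$ have no higher direct images. The Koszul resolution of $\widetilde C$ then shows that $\mathcal J(I^{n-1})=\pi_*\mathcal O_Y(K-(n-1)D)$ maps onto $\mathfrak c$. By Proposition 3.2, $F$ kills this ideal, which proves the first assertion.

Let $\gamma$ be a branch of $\widetilde C$ meeting the divisor of $v$, so that $\nu=v(I)$. For $\alpha<2\nu$, the functional $e_\alpha$ kills both $\mathfrak k_\gamma^2$ and the ideal of $C$. Proposition 3.1 and Lemma 2.2 give $\operatorname{rk}(F+te_\alpha)\le d$ for all $t\in k$. So for general $t$ the scheme of $F+te_\alpha$ has degree $d$, lies on $C$, is supported at the origin, and is not cleavable.

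Applying Proposition 3.2 to this scheme, we get $e_\alpha(\mathfrak c)=0$. Hence $\operatorname{ord}\gamma(\mathfrak c)\ge2\nu$. By (3.4) this reads $(n-1)v(I)-a(v)+1\ge2v(I)$. ∎

We need one more consequence of Proposition 3.1.

**Lemma 3.5.** *Give the variables positive weights and let $\mathfrak a=S_{\ge\lambda}$. If $I\subseteq\mathfrak a$ and $F(\mathfrak a^2)=0$, then $d=2\ell(\mathfrak a)$.*

*Proof.* We have $\mathfrak a\subseteq I:\mathfrak a$, and $F$ induces a non-degenerate form on $M:=(I:\mathfrak a)/\mathfrak a$. Represent dual bases of $M$ by polynomials $b_i,b_i^*$ involving only weights smaller than $\lambda$.

For a point $p\ne0$, take the arc obtained by weighted scaling of $p$. Then $e_\alpha(g)$ is the value at $p$ of the part of $g$ of weight $\alpha$. For $\alpha<\lambda$ we have $a_\alpha\equiv\sum_ie_\alpha(b_i)b_i^*$ modulo $\mathfrak a$. So Proposition 3.1 gives
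$$\sum_ie_\alpha(b_i)\,e_\beta(b_i^*)=0\qquad(\alpha,\beta<\lambda).$$
Summing over $\alpha$ and $\beta$, we see that $\sum b_ib_i^*$ vanishes at $p$. Hence it is the zero polynomial, and $\dim M=F(\sum b_ib_i^*)=0$. Now apply Lemma 2.2. ∎

## 4. The case $n\le4$, and the integral closure for $n=5$

We use two standard facts about a valuation $v$ over a smooth variety.

* If $z_1,\dots,z_m$ are regular parameters at the generic point of the centre of $v$, then $a(v)\ge\sum v(z_i)$.
* Suppose that $v$ is centred at a closed point, and that part of a regular system of parameters $z_1,\dots,z_r$ defines a germ $\Sigma$ with $\operatorname{lct}(\mathfrak b|_\Sigma)\ge c$. Then $a(v)\ge c\,v(\mathfrak b)+\sum v(z_i)$. This is inversion of adjunction ([Ko], Theorem 7.5, applied repeatedly).

**Lemma 4.1.** *Let $\mathfrak b$ be an ideal vanishing at the centre of $v$.*

1. *In dimension $4$, suppose that the centre is a point and that an element of $\mathfrak b$ has as initial form a quadric of rank at least $2$. Then $a(v)\ge v(\mathfrak b)+2$.*
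2. *In dimension $5$, suppose that the centre is a point and that $z\in\mathfrak b$ has order one. Suppose that the restriction to $\{z=0\}$ of some element of $\mathfrak b$ has as initial form a linear form or a quadric of rank at least $2$. Then $a(v)\ge2v(\mathfrak b)+2$.*
3. *In dimension $5$, suppose that the centre is a curve, at whose generic point two elements of $\mathfrak b$ have independent linear parts. Then $a(v)\ge2v(\mathfrak b)+2$.*

*Proof.* For (1) and (2), restrict to a general smooth germ of codimension two, and use $\operatorname{lct}(xy)=1$ and $\operatorname{lct}(z,xy)=\operatorname{lct}(z,x)=2$. For (3), use the first fact. ∎

**Proposition 4.2.** *Let $A\ne k$. If $n\le3$, or if $n=4$ and $h\le8$, then $\operatorname{spec}(A)$ is cleavable.*

*Proof.* The case $n=1$ is clear. Write $A=S/I$ with $I\subseteq\mathfrak m^2$, and suppose that $\operatorname{spec}(A)$ is not cleavable. For $n=2,3$, the inequality $a(v)\ge n$ contradicts Theorem 3.3. For $n=4$, the initial quadrics of $I$ contain a pencil, hence a quadric of rank at least $2$. Then Lemma 4.1(1) contradicts Theorem 3.3. ∎

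For the rest of the section the dimension is five. Call $v$ *critical* for an ideal $\mathfrak a$ if $a(v)\le2v(\mathfrak a)+1$.

Let $\mathfrak a\subseteq\mathfrak m^2$ be an ideal at a point of a smooth fivefold, and let $Q$ be its image in $\mathfrak m^2/\mathfrak m^3$. On the blow-up of the point, with exceptional divisor $E=\mathbb P^4$, write $\mathfrak a\mathcal O=\mathfrak b\,\mathcal O(-2E)$. The restriction of $\mathfrak b$ to $E$ is the base ideal of $Q$. The relative canonical divisor is $4E$, so $v$ is critical for $\mathfrak a$ exactly when it is critical for $\mathfrak b$.

**Lemma 4.3.** *Assume $\dim Q\ge8$. Then $a(v)>2v(\mathfrak a)$ for every $v$ centred at the point. If $v\ne\operatorname{ord}_E$ is critical, its centre $W\subseteq E$ is determined by $Q$, and one of the following holds.*

* *(i) $W$ is a point, it is the common vertex of the quadrics of $Q$, and $\mathfrak b\subseteq\mathfrak m_W^2$.*
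* *(ii) $W$ is a plane contained in all the quadrics of $Q$.*
* *(iii) $W$ is a line $x_1=x_2=z=0$, and $Q$ is the degree two part of $z\mathfrak m+(x_1,x_2)^2$.*

*In cases (ii) and (iii), the restriction of $Q$ to every hyperplane has dimension at most $7$.*

*Proof.* Let $H\subseteq E$ be a general hyperplane, and let $B$ be the base scheme of $Q|_H$. By Green's theorem, $Q|_H$ has codimension at most $3$ in the space of quadrics on $H$. By the theorems of Macaulay and Gotzmann ([B–H], Theorems 4.2.10 and 4.3.3), $B$ is a reduced line or has length at most $3$. It has length at most $2$ if the codimension is at most $2$.

Locally, the ideal of $B$ either contains two regular parameters or has the form $(z)+(x,y)^2$. So its threshold is at least $2$. Blowing up the origin of $\mathbb A^4$, we see that the ideal generated by $Q|_H$ also has threshold at least $2$. By semicontinuity, so does the restriction of $\mathfrak a$ to a general smooth hypersurface. Inversion of adjunction gives the first assertion.

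Now let $v\ne\operatorname{ord}_E$ be critical. Its log discrepancy over the blow-up is at least $2$, so $v(\mathfrak b)>0$. Hence $W$ lies in the base locus of $Q$. If $\dim W\ge2$, then $B$ is a line and $W$ is a plane.

Suppose that $W$ is a curve. By Lemma 4.1(3), the differentials of the quadrics span at most a line at a general point of $W$. So $B$ has embedding dimension at least $2$ at each point of $W\cap H$. Thus $B$ is a single point of length $3$, and $W$ is a line. The map
$$Q\longrightarrow H^0(\mathcal N^\vee_{W|E}(2))=H^0(\mathcal O_W(1)^{\oplus3})$$
has kernel of dimension at most $6$, and its image generates a subsheaf of rank at most one. Since $\dim Q\ge8$, the kernel has dimension $6$ and the subsheaf is a summand $\mathcal O_W(1)$. This is (iii).

In both cases $Q|_H$ has codimension $3$, which proves the last assertion of the lemma. Also $W\cap H$ is the support of $B$, so $Q$ determines $W$.

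Suppose that $W$ is a point, and assume that some $z\in\mathfrak b$ has order one there. By Lemma 4.1(2), all linear parts of elements of $\mathfrak b$ are multiples of that of $z$. Moreover, the quadratic parts of their restrictions to $\{z=0\}$ span at most a line. Let $t$ be an equation of $E$, and regard $Q$ as a space of polynomials in affine coordinates $u_1,\dots,u_4$ centred at $W$. There are two cases.

* The linear part of $z$ is a multiple of $t$. Then $Q$ consists of quadratic forms in the $u_i$. They span at most a line modulo the quadratic part of $z|_E$, so $\dim Q\le2$.
* The linear part of $z|_E$ is non-zero, say $u_1$. Then a subspace of codimension at most one in $Q$ consists of quadratic forms. They span at most a line modulo $u_1$, so $\dim Q\le1+4+1$.

Both are impossible, so (i) holds.

Finally, $Q$ has at most one vertex, because $\dim Q>6$. It has none in case (iii). It has none in case (ii), because the quadrics with a given vertex containing a given plane form a space of dimension at most $7$. So the three cases are mutually exclusive. ∎

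**Proposition 4.4.** *Let $\mathfrak a\subseteq\mathfrak m^2$ be $\mathfrak m$-primary and integrally closed, with $\dim Q\ge8$. Assume that all its Rees valuations are critical. Then, in suitable local coordinates, $\mathfrak a=S_{\ge\lambda}$ is one of the following ideals.*

| Type | Variables | Weights | $\lambda$ | $\mathfrak a$ |
|---|---|---|---|---|
| I | $y;\ x_1,\dots,x_4$ | $1;\ j$ | $2j\ge2$ | $(x_1,\dots,x_4,y^j)^2$ |
| II | $y_1,y_2,y_3;\ z_1,z_2$ | $1;\ \lambda-1$ | $\lambda\ge3$ | $\mathfrak m^\lambda+(z_1,z_2)\mathfrak m$ |
| III | $y_1,y_2;\ x_1,x_2;\ z$ | $1;\ j;\ 2j-1$ | $2j\ge4$ | $\big((x_1,x_2)+(y_1,y_2)^j\big)^2+z\mathfrak m$ |

*Proof.* If $\operatorname{ord}_E$ is the only Rees valuation, then $\mathfrak a=\mathfrak m^2$. Otherwise all the other Rees valuations have the same centre $W$, described in Lemma 4.3.

*Case (i).* Let $Q'$ be the space of initial quadrics of $\mathfrak b$ at $W$. Its restriction to the hyperplane $t=0$ contains $Q$. Hence Lemma 4.3 applies to $\mathfrak b$, and only case (i) can occur. A vertex of $Q'$ cannot lie on $t=0$, since $\dim Q>6$.

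Repeating this argument, we obtain a single chain of infinitely near points, each lying only on the last exceptional divisor. Every Rees valuation is the order at one of these points. The chain lies on a smooth curve $x_1=\dots=x_4=0$, so its $i$-th valuation $v_i$ has weights $(1,i,i,i,i)$. Each successive transform of $\mathfrak a$ has order two, so $v_i(\mathfrak a)=2i$. The ideals $\{v_i\ge2i\}$ decrease with $i$, and we get type I.

*Case (ii).* Let $\mathfrak a_\lambda$ be the ideal of type II. We have $\mathfrak a\subseteq\mathfrak a_3$. Choose coordinates, with $W=\{z_1=z_2=0\}$, for which $\mathfrak a\subseteq\mathfrak a_\lambda$ with $\lambda$ maximal. It suffices to show $v(\mathfrak a)=v(\mathfrak a_\lambda)$ for each Rees valuation $v$ with centre $W$. Suppose instead that $v(\mathfrak a)>v(\mathfrak a_\lambda)$.

Each element of $\mathfrak a$ has the form
$$l_1(y)z_1+l_2(y)z_2+q(y)\pmod{(z_1,z_2)^2+\mathfrak m\mathfrak a_\lambda},$$
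with $l_i$ linear and $q$ a form of degree $\lambda$. The omitted terms have value greater than $v(\mathfrak a_\lambda)$. The pairs $(l_1,l_2)$ which occur form a subspace of codimension at most one. Hence their values span $k^2$ at all points of $W$, with at most one exception.

Put $Z_i:=z_i/y_1^{\lambda-1}$. If some $v(Z_i)$ were negative, this spanning property would give an element of $\mathfrak a$ of value $v(\mathfrak a_\lambda)$. So the $Z_i$ have residues at $v$. These solve all the dehomogenized equations $l_1Z_1+l_2Z_2+q=0$. They therefore come from rational sections $\varphi_i$ of $\mathcal O_W(\lambda-1)$ which are regular outside a point, hence from forms. Replacing $z_i$ by $z_i-\varphi_i(y)$ gives $\mathfrak a\subseteq\mathfrak a_{\lambda+1}$, a contradiction.

*Case (iii).* Let $\mathfrak a_j$ be the ideal of type III, and put $\mathfrak a_1=\mathfrak m^2$. Among the coordinates in which $Q$ has the form (iii), choose some with $\mathfrak a\subseteq\mathfrak a_j$ and $j$ maximal. Again suppose that a Rees valuation with centre $W$ has $v(\mathfrak a)>v(\mathfrak a_j)$. Put
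$$t:=y_1,\qquad s:=y_2/y_1,\qquad X_a:=x_a/t^j,\qquad Z:=z/t^{2j-1}.$$
Choose polynomials $g_1,g_2,g_{ab}\in\mathfrak a$ with quadratic parts $zy_1,\ zy_2,\ x_ax_b$. Their other monomials lie in $\mathfrak m\mathfrak a_j$ or have the shape $xy^j$ or $y^{2j}$. If $\min\big(2v(X_1),2v(X_2),v(Z)\big)$ were negative, one of these polynomials would have value $v(\mathfrak a_j)$. So $v$ has a centre $W'$ on $\operatorname{spec}k[t,s,X_1,X_2,Z]$. It lies in $t=0$ and dominates the $s$-line.

The Jacobian of this chart is $t^{4j}$. So $v$ is critical for the ideal $\mathfrak d$ generated by $t^{-2j}\mathfrak a$, and $\mathfrak d$ vanishes on $W'$. Modulo $t$, the transforms of our polynomials are
$$Z+l_1,\qquad sZ+l_2,\qquad X_aX_b+l_{ab}.$$
Each $l$ is affine linear in $X_1,X_2$. Its linear coefficients have degree at most $j$ in $s$, and its constant coefficient has degree at most $2j$. All the $l$ are zero if $j=1$. In particular $W'$ is a curve. By Lemma 4.1(3), all linear parts of $\mathfrak d$ along $W'$ are proportional to the one coming from $g_1$. We now make three changes of coordinates.

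First, the transform of $g_{ab}$ has no $dZ$ term along $W'$, so it has no linear part. Hence $X_aX_b+l_{ab}=(X_a-\varphi_a)(X_b-\varphi_b)$, where $\varphi_a\in k[s]$ has degree at most $j$. Subtracting from $x_a$ a form of degree $j$ in $y_1,y_2$, we arrange that $X_1=X_2=0$ on $W'$.

Second, $Z=\psi(s)$ on $W'$, where both $\psi$ and $s\psi$ are polynomials of degree at most $2j$. Subtracting from $z$ a form of degree $2j-1$, we arrange that $W'=\{t=X_1=X_2=Z=0\}$.

Third, the linear parts coming from $g_1$ and $g_2$ are now $Z+\sum\alpha_aX_a+\beta t$ and $s$ times this expression. In each of them, the coefficient of $X_a$ has degree at most $j$ and that of $t$ has degree at most $2j+1$. So $\deg\alpha_a\le j-1$ and $\deg\beta\le2j$. Homogenize in these degrees, and replace $z$ by $z+\sum\alpha_a(y)x_a+\beta(y)$.

Now every linear part is a multiple of $Z$. So no element of $\mathfrak a$ contains a monomial of shape $y^{2j}$, $y^{2j+1}$ or $xy^j$, i.e. $\mathfrak a\subseteq\mathfrak a_{j+1}$. All three changes are the identity modulo $\mathfrak m^2$, so this contradicts maximality. Hence $\mathfrak a=\mathfrak a_j$, and $j\ge2$ because $\dim Q=8$. ∎

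## 5. The case $n=5$

We exclude the three types by realizing the top part of $F$ as a limit of point evaluations. Such first order limits are familiar from the theory of border rank.

**Lemma 5.1.** *Give the variables positive weights. Let $\mathfrak k$ be an $\mathfrak m$-primary monomial ideal with $\mathfrak k^2\subseteq S_{\ge w}$, and let $F$ vanish on $\mathfrak k^2\cap S_{\ge w+2}$. Let $p_1,\dots,p_r$ be distinct non-zero points, $r\ge2$, and let $c_i\in k^*$. Let $\Phi$ equal $\sum c_i\operatorname{ev}_{p_i}$ in weight $w$, and zero in the other weights. Assume that:*

1. *$F=\sum c_i\operatorname{ev}_{p_i}$ on $\mathfrak k^2\cap S_{w+1}$;*
2. *no non-zero element of $\mathfrak k^2\cap S_w$ has zero differential at every $p_i$;*
3. *$r+r(\Phi,\mathfrak k)+2\ell(\mathfrak k)\le\operatorname{rk}F$.*

*Then the scheme of $F$ is cleavable.*

*Proof.* By (2) there are vectors $n_i$ with $F(g)=\sum c_i\,dg_{p_i}(n_i)$ for all $g\in\mathfrak k^2\cap S_w$. Let $t\cdot$ denote weighted scaling, and put
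$$\rho_t:=t^{-w-1}\sum c_i\operatorname{ev}_{t\cdot(p_i+tn_i)}.$$
Define $F_t:=\rho_t-t^{-1}\Phi$ on $\mathfrak k^2$, and $F_t:=F$ on the remaining monomials. Then $F_t$ takes values in $k[t]$, and $F_0=F$.

The difference $F_t-\rho_t$ is supported at the origin. By Lemma 2.2 its rank is at most $r(\Phi,\mathfrak k)+2\ell(\mathfrak k)$. So (3) allows us to apply Lemma 2.1, and the scheme of $F_t$ contains $r$ distinct points. ∎

**Proposition 5.2.** *Let $\mathfrak a$ be of type I, II or III. If $F(\mathfrak a^2)=0$ and $\operatorname{rk}F=2\ell(\mathfrak a)$, then the scheme of $F$ is cleavable.*

*Proof.* By Lemma 2.2, such functionals form an open subset of the vector space $(S/\mathfrak a^2)^*$. Since cleavability is closed, it suffices to treat a dense set of them.

*Type I with $j\ge2$.* Put $\mathfrak n_t:=(x_1,\dots,x_4,\,y^{j-1}(y-t))$. This is a relative complete intersection, so $S[t]/\mathfrak n_t^2$ and $S[t]/\mathfrak n_t^4$ are free over $k[t]$. Extend $F$ to a functional $F_t$ on the latter. By Lemma 2.2 its generic rank is at most $2\ell(\mathfrak a)$, hence equal to it, and $\operatorname{Ann}F_t\subseteq\mathfrak n_t^2$. So its scheme contains two distinct points, and Lemma 2.1 applies.

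*Type I with $j=1$.* This is the case $(1,5,5,1)$ of [Je1]; we give a short proof. The restriction of a general $F$ to cubics is $\sum_{i=1}^8\operatorname{ev}_{p_i}$, with general points $p_i$, by [A–H]. Let $V\subseteq k^8$ be the image of the linear forms. Its orthogonal $V^\perp$ defines the Gale transform (see [E–P]), which consists of eight general points of $\mathbb P^2$.

The evaluations of conics at these eight points satisfy a linear relation $u\in k^8$ with all $u_i\ne0$. Then $uV^\perp\subseteq V$, with the product taken coordinatewise. This three-dimensional subspace is orthogonal to $V$ for the diagonal form with coefficients $1/u_i$. So $\sum u_i^{-1}\operatorname{ev}_{p_i}$ defines a form of rank at most $2$ on $S_1$.

Now Lemma 5.1 applies with $\mathfrak k=\mathfrak m$, $w=2$, the points $u_ip_i$ and $c_i=u_i^{-3}$. Condition (2) holds because the points span, and condition (3) reads $8+2+2\le12$.

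*Types II and III.* Let $P$ be the weighted polynomial ring in the variables $y$ and $x$. Let $z_b$ denote the remaining variables, which have weight $\lambda-1$. There are two of them in type II and one in type III. We have $\mathfrak a=P_{\ge\lambda}+(z)\mathfrak m$. Put
$$\mathfrak k:=P_{\ge\lambda-1}+(z)\mathfrak m,\qquad w:=2\lambda-2,\qquad g:=\dim P_{\lambda-1}.$$
Thus $\ell(\mathfrak k)=\ell(\mathfrak a)-g$.

The ideal $P_{\ge\lambda}$ is generated in weight $\lambda$, its square is $P_{\ge2\lambda}$, and $P_{\ge\lambda-1}\subseteq\mathfrak m^2$. It follows that
$$\mathfrak k^2\cap S_w\subseteq P_w,\qquad \mathfrak k^2\cap S_{w+1}\subseteq P_{w+1}+\sum_bz_bP_\lambda,\qquad \mathfrak k^2\cap S_{\ge w+2}\subseteq\mathfrak a^2 .$$
Let $G$ be the restriction of $F$ to $P_{w+1}$, and let $C_b:=F(z_b\,\cdot)\in P_\lambda^*$. The map $F\mapsto(G,C_b)$ is surjective, because $\mathfrak a^2\subseteq S_{\ge w+2}$.

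We use homogeneous complete intersections $(f)\subseteq P$ with the following degrees.

| Type | Degrees of $f$ | $g$ | $\dim P_\lambda-g$ |
|---|---|---|---|
| II | $\lambda,\ \lambda+1$ | $\lambda(\lambda+1)/2$ | $\lambda+1$ |
| III | $\lambda,\ \lambda,\ \lambda$ | $4j$ | $6$ |

Call $f$ *good* if it has no non-trivial zero on $y_1=0$ and defines a reduced scheme $\Gamma$ on $y_1=1$. This is a non-empty open condition. A good $f$ has the following properties.

* The ideal $(f)$ is radical, and $\Gamma$ has $2g$ points by Bézout's theorem.
* The Euler–Jacobi formula gives a relation $\sum_{p\in\Gamma}c_p\operatorname{ev}_p=0$ on $P_w$, with all $c_p\ne0$. Indeed, $w$ is the sum of the degrees minus the sum of the weights.
* No non-zero element of $P_w$ is singular along $\Gamma$. Such an element would lie in the symbolic square of $(f)$, which equals $(f)^2$ and starts in weight $2\lambda$.

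We claim that, for general $(G,C_b)$, there is a good $f$ such that $G$ and the $C_b$ vanish on $(f)$. This asks that the equations lie in the kernels of the maps
$$P_\lambda\longrightarrow P_{\lambda-1}^*\oplus\bigoplus_bk,\qquad P_{\lambda+1}\longrightarrow P_{\lambda-2}^*\tag{5.3}$$
defined by $G$ and the $C_b$.

Fix a good $f_0$. Since $P_{\lambda-1}$ injects into $k^{\Gamma_0}$, we can choose $g$ points of $\Gamma_0$ for which evaluation $P_{\lambda-1}\to k^g$ is bijective. Multiplying by $y_1$, we see that evaluation is injective in lower weights and surjective in higher weights. Let $G_0$ be the sum of the evaluations at these points. Then both maps $P_\lambda\to P_{\lambda-1}^*$ and $P_{\lambda+1}\to P_{\lambda-2}^*$ are surjective.

Modulo the equations $f_0$, the kernel of the first map has dimension $\lambda$ in type II and $3$ in type III. So we can choose functionals $C_{b,0}$ which vanish on $(f_0)$ and are independent on this kernel. The maps (5.3) are then surjective at $(G_0,C_{b,0})$. Hence their kernels form vector bundles nearby, and $f_0$ deforms with $(G,C_b)$. This proves the claim.

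Thus $G=\sum a_p\operatorname{ev}_p$, and each $C_b$ is also a combination of the evaluations at $\Gamma$. On a dense set of functionals, all the $a_p$ are non-zero. Rescale $p$ by $a_p/c_p$, adjusting the coefficients accordingly; we then have $a_p=c_p$. Write $C_b=\sum c_p\zeta_{bp}\operatorname{ev}_p$, and lift $p$ to $\mathbb A^5$ by setting $z_b=\zeta_{bp}$.

These $2g$ points satisfy (1) and (2) of Lemma 5.1, and $\Phi$ vanishes on $\mathfrak k^2$. Finally $2g+2\ell(\mathfrak k)=2\ell(\mathfrak a)$, which is (3). ∎

**Corollary 5.4.** *If $n=5$ and $h\le7$, then $\operatorname{spec}(A)$ is cleavable.*

*Proof.* Suppose not. Write $A=S/I$ with $I=\operatorname{Ann}F\subseteq\mathfrak m^2$, and put $\mathfrak a:=\bar I\subseteq\mathfrak m^2$. Then $\dim Q\ge15-h\ge8$.

By Theorem 3.3, all Rees valuations are critical. So $\mathfrak a$ has type I, II or III, once we use the coordinates of Proposition 4.4 for the embedding.

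By Lemma 4.3, $a(v)>2v(I)$ for every $v$ centred at the origin. Hence $\mathfrak a^2\subseteq\mathcal J(I^4)\subseteq I$, the last inclusion by Theorem 3.3. Lemma 3.5 now gives $\operatorname{rk}F=2\ell(\mathfrak a)$, and Proposition 5.2 yields a contradiction. ∎

*Proof of the Main Theorem.* Let $\mathcal U_d$ be the set of Gorenstein subschemes of $\mathbb A^5$ of degree $d$ whose local rings all satisfy $\dim_k(\mathfrak M/\mathfrak M^3)\le12$. It is open in the Hilbert scheme, by semicontinuity on the finite universal family.

We prove by induction on $d$ that every $X\in\mathcal U_d$ is smoothable. This is clear if $d=1$, and it follows from the inductive hypothesis if $X$ is reducible. Otherwise $X$ is cleavable, by Proposition 4.2 or Corollary 5.4. Since $\mathcal U_d$ is open, $X$ is then a limit of reducible members of $\mathcal U_d$, and so it is smoothable.

This proves (1) and (2) for $n\le5$. Proposition 2.3 extends (1) to every $n$, by induction. For $n\ge6$, the hypothesis of (2) implies that of (1).

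As for sharpness, the pair $(6,6)$ is given by [I–K], Lemma 6.21, and the pair $(4,9)$ by Proposition 6.1 below. ∎

The Corollary of the introduction follows, since the locus in question is a non-empty open subset of the smoothable component.

## 6. Non-smoothable algebras with $(n,h)=(4,9)$

We count parameters, following the method of [Ia].

**Proposition 6.1.** *There are non-smoothable local, Artinian, Gorenstein algebras with Hilbert function $(1,4,9,\dots)$.*

*Proof.* Let $S=k[y_1,y_2,y_3,x]$ with weights $1,1,1,3$, and let $j\ge7$. The number of monomials of weight less than $j$ and of degree at most one in $x$ is
$$L(j)=\binom{j+2}3+\binom{j-1}3=\frac{j^3}3-\frac{j^2}2+O(j).$$
Consider the polynomials $f=x^2+a(y)x+b(y)$ whose monomials have weights between $6$ and $j-1$. They depend on $L(j)-L(6)$ parameters. Put
$$\mathfrak a_f:=(f)+S_{\ge j},\qquad\mathfrak b_f:=(f^2)+fS_{\ge j}+S_{\ge2j}\supseteq\mathfrak a_f^2 .$$
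Then $\ell(\mathfrak a_f)=L(j)$, and $\mathfrak a_f$ determines $f$. Since $\mathfrak b_f:f=\mathfrak a_f$, we have $\ell(\mathfrak b_f)=L(2j)+L(j)$. So the pairs $(f,F)$ with $F(\mathfrak b_f)=0$ form a vector bundle whose total space has dimension $L(2j)+2L(j)-L(6)$.

The condition
$$\operatorname{Ann}F:S_{\ge j}=\mathfrak a_f$$
is open on this bundle, and we check that it is non-empty. Take $f=x^2+y_1^6+y_2^6+y_3^6$. Choose points of $\{f=0,\ y_1=1\}$ whose evaluations form a basis of $(S/f)_{j-1}^*$. Let $F$ be their sum in weight $2j-1$, and zero in the other weights. Evaluation at these points is injective on $(S/f)_i$ for $i<j$, and surjective in weights at least $j$. This gives the condition.

For such a pair, put $I:=\operatorname{Ann}F$. Then $I:\mathfrak a_f=\mathfrak a_f$, so $d:=\operatorname{rk}F=2L(j)$. By duality $I+S_{\ge j}=\mathfrak a_f$. As $S_{\ge j}\subseteq\mathfrak m^3$, we get $I+\mathfrak m^3=(x^2)+\mathfrak m^3$, so $(n,h)=(4,9)$.

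Each $I$ determines $f$ and arises from a set of functionals of dimension at most $d$. Hence these schemes form a family of dimension at least
$$L(2j)-L(6)=4d+2j^2+O(j).$$
For large $j$ this exceeds $4d$, the dimension of the smoothable component. ∎

Thus in embedding dimension four the value of $h$ forces smoothability exactly when $h\le8$. Our results do not determine the least degree in which $\mathcal Hilb_d^G(\mathbb P^N_k)$ is reducible for $N=4,5$ (see [Je2]). In embedding dimension five, the first value of $h$ that they leave open is the following.

**Question 6.2.** Is every local, Artinian, Gorenstein algebra with Hilbert function $(1,5,8,\dots)$ smoothable?
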